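\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmNoNum}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\eo}{\mathrm{eo}}
\newcommand{\mot}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Period polynomial relations of arbitrary level]{Period polynomial relations between double zeta values of mixed parity and arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

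\begin{abstract}
Ma attached relations between the values $\zeta(\mathrm{even},\mathrm{odd})$ of weight $k$ to cusp forms of weights $k-1$ and $k+1$ on $\SL_2(\Z)$. We extend both families of relations to double zeta values at $N$-th roots of unity, for every $N\geq1$ and every $k\geq4$. We prove that the formal double zeta space has no other relations of this parity, so that the space of relations is isomorphic to $M_{k-1}(\Gamma_1(N))\oplus S_{k+1}(\Gamma_1(N))$. When $N$ is a power of a prime $p$, we show that these are all the Galois stable relations between the motivic values, in all weights $k\geq4$, if and only if $p\geq7$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}\label{sec:intro}

Fix integers $N\geq1$ and $k\geq4$, and put $\eta=e^{2\pi i/N}$. For $r,s\geq1$ and $a,b\in\Z/N\Z$ with $(r,a)\neq(1,0)$, the single and double zeta values of level $N$ are
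\[
\zeta(r;a)=\sum_{m>0}\frac{\eta^{am}}{m^r},\qquad
\zeta(r,s;a,b)=\sum_{m>n>0}\frac{\eta^{am+bn}}{m^rn^s}.
\]
Let $\Lambda_N$ be the set of $(a,b)\in(\Z/N\Z)^2$ with $\gcd(a,b,N)=1$. We call its elements \emph{labels}. The formal double zeta space $\cD_k$ of level $N$ is the $\Q$-vector space with generators $Z^{a,b}_{r,s}$, $P^{a,b}_{r,s}$ and $Z_k^c$, where $r+s=k$, $(a,b)\in\Lambda_N$ and $c\in\Z/N\Z$, subject to the double shuffle relations
\begin{align}
P^{a,b}_{r,s}&=Z^{a,b}_{r,s}+Z^{b,a}_{s,r}+Z_k^{a+b},\label{eq:stuffle}\\
P^{a,b}_{r,s}&=\sum_{i+j=k}\bigg[\binom{i-1}{r-1}Z^{a,b-a}_{i,j}+\binom{i-1}{s-1}Z^{b,a-b}_{i,j}\bigg].\label{eq:shuffle}
\end{align}
All lower indices are $\geq1$. The generators stand for the regularized values $\zeta(r,s;a,b)$, $\zeta(r;a)\zeta(s;b)$ and $\zeta(k;c)$. This space was introduced by Gangl, Kaneko and Zagier \cite{GKZ} for $N=1$. For general $N$ we use Hirose's definition \cite{Hi}, with the order of summation reversed. In $\cD_k$, the sign $\equiv$ means equality modulo the span of the $Z_k^c$.

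For $N=1$ and $k$ even, the relations between the values $\zeta(\mathrm{odd},\mathrm{odd})$ are described in \cite{GKZ} by period polynomials of weight $k$. In odd weight, Zagier \cite{Zag} found that two different weights of modular forms occur, and Ma made the relations explicit.

\begin{thmNoNum}[Theorems 1--3 in \cite{Ma}]
Let $N=1$ and let $k$ be odd. Each odd period polynomial of weight $k-1$ (Type I) and each even period polynomial of weight $k+1$ (Type II) gives a relation modulo $Z_k$ between the $Z_{r,s}$ with $r$ even and $4\leq r\leq k-3$. These relations span a space of dimension $\dim S_{k-1}(\SL_2(\Z))+\dim S_{k+1}(\SL_2(\Z))$.
\end{thmNoNum}

Li and Liu \cite{LL} proved that the formal or motivic values $\zeta(r,s)$ with $r$ even and $s\geq3$ odd satisfy no further relations modulo $\zeta(k)$. Ma and Tasaka \cite{MT} put the coefficient of $\zeta(k)$ in closed form. At higher level, the $(\mathrm{odd},\mathrm{odd})$ relations of \cite{GKZ} were extended to all $N$ by Hirose \cite{Hi}; see also \cite{KT} and \cite{Ma2} for $N=2,3$. To our knowledge, Ma's relations have been known only at level one. In this paper we construct and classify them at every level.

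We record coefficients in polynomials. Let $V_k$ be the space of families $F=(F^{a,b})_{(a,b)\in\Lambda_N}$ of homogeneous polynomials of degree $k-2$ in $\Q[X,Y]$. If
\[
F^{a,b}(X,Y)=\sum_{r+s=k}\binom{k-2}{r-1}c^{a,b}_{r,s}X^{r-1}Y^{s-1},
\]
we put
\[
Z(F)=\sum c^{a,b}_{r,s}Z^{a,b}_{r,s},\qquad P(F)=\sum c^{a,b}_{r,s}P^{a,b}_{r,s},\qquad \Sigma(F)=\sum c^{a,b}_{r,s}Z_k^{a+b},
\]
with sums over all $r+s=k$ and all labels. We write $F(x,y)$ for $F$, where $x=(X,a)$ and $y=(Y,b)$, and we substitute in the variables and the labels simultaneously. For instance, $F(y,x+y)$ is the family with components $F^{b,a+b}(Y,X+Y)$.

Let $V_k^{\eo}\subset V_k$ consist of the $F$ that are odd in $x$ and even in $y$. Equivalently,
\[
c^{-a,b}_{r,s}=(-1)^rc^{a,b}_{r,s},\qquad c^{a,-b}_{r,s}=(-1)^{s-1}c^{a,b}_{r,s}.
\]
For $N\leq2$ this says that only the terms with $r$ even and $s$ odd occur. For $N\geq3$ the space $V_k^{\eo}$ is nonzero in even weight too. Divergent values never occur. Our object of study is the space of relations
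\[
R_k=\{F\in V_k^{\eo}\mid Z(F)\equiv0\}.
\]
Let $\widehat W_k^+$ be the space of extended odd period polynomials of weight $k$ for $\Gamma_1(N)$, let $W_k^-$ be the space of even period polynomials, and let $C_k^-\subset W_k^-$ be the subspace of coboundaries (see Section \ref{sec:background}).

\begin{theorem}[Type I]\label{thm:1}
Let $N\geq1$ and $k\geq4$. For $f\in\widehat W^+_{k-1}$, put
\[
L_1(f)=(X+Y)f(y,x+y)-(X-Y)f(y,x-y).
\]
Then $L_1(f)\in V_k^{\eo}$, and $Z(L_1(f))=-\frac12\Sigma(L_1(f))$ in $\cD_k$.
\end{theorem}

\begin{theorem}[Type II]\label{thm:2}
Let $N\geq1$ and $k\geq4$. For $g\in W^-_{k+1}$, put $g'=\partial g/\partial X$ and
\[
L_2(g)=g'(y,x+y)-g'(y,x-y).
\]
Then $L_2(g)\in V_k^{\eo}$, and $Z(L_2(g))=-\frac12\Sigma(L_2(g))$ in $\cD_k$.
\end{theorem}

For $N=1$ and $f$ without poles, these are twice the polynomials of \cite[Section 6]{Ma}, and the constant is that of \cite{MT}. The two types together give every relation.

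\begin{theorem}\label{thm:3}
Let $N\geq1$ and $k\geq4$. The map $(f,g)\mapsto L_1(f)+L_2(g)$ induces an isomorphism
\[
\widehat W^+_{k-1}\oplus\big(W^-_{k+1}/C^-_{k+1}\big)\xrightarrow{\ \sim\ }R_k .
\]
Consequently $R_k\otimes\C\cong M_{k-1}(\Gamma_1(N))\oplus S_{k+1}(\Gamma_1(N))$.
\end{theorem}

\begin{example}\label{exam:intro}
For $N=2$, mark an argument with a bar when it carries an alternating sign. The cusp form of weight $8$ on $\Gamma_1(2)$ gives
\[
3\zeta(4,\bar3)-2\zeta(\bar4,3)-\zeta(\bar4,\bar3)-2\zeta(\bar2,5)+2\zeta(\bar2,\bar5)=-\frac{127}{128}\zeta(7).
\]
\end{example}

It is harder to decide whether the values themselves satisfy further relations. As in \cite{LL}, we ask this for the motivic values $\zeta^{\mot}$, which have the same relations as the complex numbers if the period conjecture holds. Let $Z^{\mot}(F)$ be the motivic realization of $Z(F)$.

The formal relations have a special feature: they remain true when $\eta$ is replaced by any other primitive $N$-th root of unity. So the right space to compare with $R_k$ is the space of \emph{Galois stable} motivic relations
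\[
R_k^{\mot}=\Big\{F\in V_k^{\eo}\ \Big|\ Z^{\mot}(\langle m\rangle F)\in\sum_c\Q\,\zeta^{\mot}(k;c)\text{ for all }m\in(\Z/N\Z)^\times\Big\},
\]
where $(\langle m\rangle F)^{a,b}=F^{ma,mb}$. It contains $R_k$. For $N>1$ the motivic values satisfy distribution relations, which are absent from $\cD_k$ and can make $R_k^{\mot}$ larger. We determine the prime power levels at which this happens.

\begin{theorem}\label{thm:4}
\begin{enumerate}
\item If $N=p^\nu$ with $p\geq7$ prime and $\nu\geq1$, then $R_k^{\mot}=R_k$ for every $k\geq4$. Thus every Galois stable motivic relation is the sum of a relation of Type I and a relation of Type II.
\item If $N$ is divisible by $2$, $3$ or $5$, then $R_7^{\mot}\neq R_7$.
\end{enumerate}
\end{theorem}

\begin{remark}
Galois stability is automatic for series $\sum_{m>n>0}\varphi_{r,s}(m,n)m^{-r}n^{-s}$ whose numerators $\varphi_{r,s}(m,n)=\sum_{\Lambda_N} c^{a,b}_{r,s}\eta^{am+bn}$ are rational. In that case the $c^{a,b}_{r,s}$ lie in $\Q(\eta)$, and $\langle m\rangle F$ is a Galois conjugate of $F$. So the first part of Theorem \ref{thm:4} describes all motivic relations of our parity between such series. We do not settle the levels that are prime to $30$ and have several prime factors; see the remark at the end of Section \ref{sec:proof4}.
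\end{remark}

Section \ref{sec:background} collects the facts that we quote. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:proof12} and illustrated in Section \ref{sec:examples}. Section \ref{sec:zagier} expresses $Z(F)$ in terms of products. Theorem \ref{thm:3} is proved in Section \ref{sec:proof3}. Theorem \ref{thm:4} is proved in Section \ref{sec:proof4}, by a $p$-adic argument on the Farey tessellation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}

Throughout the paper we put
\[
u=-x-y,\qquad U=-X-Y,\qquad (\delta F)(x,y)=F(x,y)+F(x,-y).
\]
We call $F$ symmetric or antisymmetric if $F(y,x)=F(x,y)$ or $F(y,x)=-F(x,y)$. Let $V_k^\circ$ be the space of $F\in V_k$ with $F(-x,-y)=-F(x,y)$. Then $\delta$ maps $V_k^\circ$ to $V_k^{\eo}$. For $F\in V_k^\circ$ we have $F(y,-x)=-F(-y,x)$. Therefore
\begin{equation}\label{eq:flip}
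F\mapsto F(x,-y)\ \text{ exchanges symmetric and antisymmetric elements of }V_k^\circ.
\end{equation}

By the binomial theorem, \eqref{eq:stuffle} and \eqref{eq:shuffle} say that, for all $F\in V_k$,
\begin{equation}\label{eq:ds}
P(F)=Z\big(F(x,y)+F(y,x)\big)+\Sigma(F)=Z\big(F(x,x+y)+F(x+y,x)\big).
\end{equation}
In particular $\Sigma$ and $P$ vanish on antisymmetric families. Eliminating the generators $P^{a,b}_{r,s}$ gives the following level $N$ form of \cite[Proposition 2]{GKZ} (cf.\ \cite{Hi}).

\begin{proposition}\label{prop:gkz}
Let $F\in V_k$. Then $Z(F)\equiv0$ if and only if $F=H(x,x+y)-H(x,y)$ for some symmetric $H\in V_k$. In that case $Z(F)=\frac12\Sigma(H)$.
\end{proposition}

Next we recall period polynomials. Let $W_k^\pm$ be the space of $F\in V_k$ such that
\begin{gather}
F(y,x)=\pm F(x,y),\qquad F(-x,y)=F(x,-y)=\mp F(x,y),\label{eq:sym}\\
F(x,y)+F(y,u)+F(u,x)=0.\label{eq:three}
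\end{gather}
The space $\widehat W_k^+$ is defined by the same equations as $W_k^+$, but the components may be any homogeneous elements of degree $k-2$ in $(XY)^{-1}\Q[X,Y]$. The space $C_k^-$ consists of the families $\phi(x,y)-\phi(y,x)$, where $\phi\in V_k$ is even in $x$ and in $y$ and satisfies $\phi(x,x+y)=\phi(x,y)$. For any $\phi\in V_k$,
\begin{equation}\label{eq:invariant}
\phi(x,x+y)=\phi(x,y)\quad\Longrightarrow\quad\phi^{a,b}\in\Q X^{k-2}\text{ for all labels},
\end{equation}
because iterating $N$ times gives $\phi^{a,b}(X,Y+NX)=\phi^{a,b}(X,Y)$.

Identify the coset of $\Gamma_1(N)$ with bottom row $(c,d)$ with the label $(d,-c)$. The spaces above then become those of Pa\c{s}ol and Popa \cite{PP}, up to the naming of the two parities. Their Theorem 2.1 and its extension to all modular forms \cite[Section 8]{PP} hold for both parities. They state that, for $k>2$, taking periods gives isomorphisms
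\begin{equation}\label{eq:ES}
S_k(\Gamma_1(N))\cong(W_k^-/C_k^-)\otimes\C,\qquad M_k(\Gamma_1(N))\cong\widehat W_k^+\otimes\C.
\end{equation}

Finally, let $\cH$ be the $\Q$-algebra of effective motivic periods of mixed Tate motives over $\Z[\eta,1/N]$. It is an integral domain containing $\tau=(2\pi i)^{\mot}$ and the motivic values $\zeta^{\mot}(r;a)$ and $\zeta^{\mot}(r,s;a,b)$, regularized so that $\zeta^{\mot}(1;0)=0$ (see \cite{Gl}). We need three standard facts, and only for Theorem \ref{thm:4}.
\begin{enumerate}
\item[(M1)] The motivic values satisfy \eqref{eq:stuffle} and \eqref{eq:shuffle} (\cite{Gon}, \cite{Rac}). We write $Z^{\mot}(F)$ and $P^{\mot}(F)$ for the images of $Z(F)$ and $P(F)$ in $\cH$.
\item[(M2)] For $0\leq c<N$ and $(r,c)\neq(1,0)$, we have
\begin{gather*}
\zeta^{\mot}(r;c)+(-1)^r\zeta^{\mot}(r;-c)=-\frac{B_r(c/N)}{r!}\tau^r,\\
\zeta^{\mot}(r;c)=e^{r-1}\sum_{ea=c}\zeta^{\mot}(r;a)\qquad\text{if }e\mid\gcd(c,N).
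\end{gather*}
\item[(M3)] If $N>1$ is a power of an odd prime and $s\geq1$, then the $\zeta^{\mot}(s;b)$, with $b$ running through representatives of $(\Z/N\Z)^\times/\{\pm1\}$, are linearly independent in $\cH/\tau\cH$.
\end{enumerate}
The last two facts express the structure of $\cH$ in depth one; see \cite[Theorem 6.8]{DG} and \cite[Section 3]{Gl}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof12}

Both types of relation come from families that are alternating in $x,y,u$. Put
\[
\Alt_k=\{K\in V_k^\circ\mid K(y,x)=K(x,u)=-K(x,y)\}.
\]

\begin{lemma}\label{lem:alt}
The map $\delta$ embeds $\Alt_k$ in $R_k$, and $Z(\delta K)=-\frac12\Sigma(\delta K)$ for $K\in\Alt_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:flip}, $H(x,y)=-K(x,-y)$ is symmetric. Moreover
\[
H(x,x+y)-H(x,y)=-K(x,u)+K(x,-y)=\delta K.
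\]
Proposition \ref{prop:gkz} gives $Z(\delta K)=\frac12\Sigma(H)$. Since $\delta K=K-H$ and $\Sigma(K)=0$, this equals $-\frac12\Sigma(\delta K)$. The map is injective because $K$ is the antisymmetric part of $\delta K$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Put $G=Yf$ in the first case and $G=g'$ in the second. In both cases $G$ is odd in $x$ and even in $y$, and its components are homogeneous of degree $k-2$ in $X^{-1}\Q[X,Y]$. We claim that
\begin{equation}\label{eq:four}
G(x,y)+G(y,x)-G(x,u)-G(y,u)=0.
\end{equation}
For $G=Yf$ with $f$ symmetric, the left side is
\begin{equation}\label{eq:typeI}
-U\big(f(x,y)+f(y,u)+f(u,x)\big),
\end{equation}
which vanishes by \eqref{eq:three}. For $G=g'$, write \eqref{eq:three} as $g(x,y)-g(x,u)+g(y,u)=0$ and apply $\partial/\partial X-\partial/\partial Y$. This operator kills $U$, and $\partial g/\partial Y=-g'(y,x)$ by antisymmetry. The result is \eqref{eq:four}.

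Now put $K(x,y)=G(x,y)-G(x,u)$. Then $K(x,u)=K(-x,-y)=-K(x,y)$, and \eqref{eq:four} says that $K$ is antisymmetric. The components of $K$ have poles at most along $X=0$. By antisymmetry they have poles at most along $Y=0$, so they are polynomials. Hence $K\in\Alt_k$. Finally,
\begin{align*}
K(x,y)&=-K(y,x)=G(y,x+y)-G(y,x),\\
K(x,-y)&=-G(y,x-y)+G(y,x).
\end{align*}
So $\delta K=G(y,x+y)-G(y,x-y)$, which is $L_1(f)$ or $L_2(g)$. Both theorems now follow from Lemma \ref{lem:alt}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}

\begin{example}
Let $N=1$ and $k=5$. The space $\widehat W_4^+$ is spanned by $f=X^3/Y-5XY+Y^3/X$, which comes from the Eisenstein series of weight $4$. We find $L_1(f)=8X^3-12XY^2$, and Theorem \ref{thm:1} gives
\[
2\zeta(4,1)-\zeta(2,3)=-\tfrac12\zeta(5).
\]
This is the canonical relation of weight $5$ in \cite[Section 5]{Ma}. It becomes a relation of Type I once poles are allowed.
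\end{example}

\begin{example}
Let $N=2$ and $k=7$. The space $W_8^-/C_8^-$ is spanned by the family $g$ in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$(a,b)$ & $(0,1)$ & $(1,0)$ & $(1,1)$\\ \hline
$g$ & $X^4Y^2-2X^2Y^4$ & $2X^4Y^2-X^2Y^4$ & $(X^2-Y^2)^3$\\ \hline
$\frac1{16}L_2(g)$ & $3X^3Y^2$ & $-2X^3Y^2-XY^4$ & $-X^3Y^2+XY^4$\\ \hline
\end{tabular}
\end{center}
After dividing by the binomial coefficients, Theorem \ref{thm:2} reads
\[
3Z^{0,1}_{4,3}-2Z^{1,0}_{4,3}-Z^{1,1}_{4,3}-2Z^{1,0}_{2,5}+2Z^{1,1}_{2,5}=\tfrac12\big(Z_7^1-Z_7^0\big).
\]
Since $\zeta(\bar7)=-\frac{63}{64}\zeta(7)$, this gives Example \ref{exam:intro}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation to Zagier's formula}\label{sec:zagier}

Zagier \cite{Zag} wrote the double zeta values of odd weight explicitly in terms of products of single values. Such reductions are also known at roots of unity (see \cite{Pan}). We need a version in $\cD_k$ that displays the symmetry in $x,y,u$. Let $\cT_k$ be the space of $t\in V_k^\circ$ satisfying
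\begin{equation}\label{eq:corner}
t(u,y)=t(x,y),\qquad t(x,y)+t(y,u)+t(u,x)=0.
\end{equation}
For $t\in\cT_k$ we have
\begin{equation}\label{eq:delta}
\delta t=t(x,y)-t(-x,y)=t(x,y)-t(x-y,y).
\end{equation}
For $F\in V_k^{\eo}$, put
\[
\Phi(x,y)=F(x,y)-F(y,x),\qquad t_F(x,y)=\Phi(x,y)+\Phi(u,y).
\]
Since $\Phi$ is antisymmetric, $t_F$ lies in $\cT_k$.

\begin{proposition}\label{prop:parity}
For $F\in V_k^{\eo}$ we have $Z(F)\equiv\frac12P(\delta t_F)$. Every $t\in\cT_k$ equals $t_F$ for $F=\frac16\delta\big(t(x,y)-t(y,x)\big)$.
\end{proposition}

\begin{proof}
Define elements of $V_k^\circ$ by
\begin{align*}
H_1&=\tfrac12\big(F(x,y)+F(y,x)-\Phi(x,u)-\Phi(y,u)\big),\\
J&=\tfrac12\big(\Phi(x,y)+\Phi(x,u)-\Phi(y,u)\big),\qquad H_2=J(x,-y).
\end{align*}
Then $H_1$ is symmetric and $J$ is antisymmetric, so $H_2$ is symmetric by \eqref{eq:flip}. We have
\[
H_1(x,y)+H_2(x,x+y)=H_1(x,y)+J(x,u)=F(x,y).
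\]
Hence \eqref{eq:ds} gives $Z(F)\equiv\frac12P(H_1+H_2)$.

If $H\in V_k^\circ$ is symmetric, then $H(x,-y)$ is antisymmetric, and so $P(H)=P(\delta H)$. Also $\delta H_2=\delta J$. Therefore $Z(F)\equiv\frac12P(\delta(H_1+J))$. Now $H_1+J=t_F+F(y,x)$, and $\delta$ kills $F(y,x)$ because it is odd in $y$. This proves the first statement.

For the $F$ in the second statement, \eqref{eq:flip} gives $\Phi=\frac13(t(x,y)-t(y,x))$. By \eqref{eq:corner},
\[
3t_F=2t(x,y)-t(u,x)-t(y,u)=3t.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:3}}\label{sec:proof3}

We first show that Lemma \ref{lem:alt} accounts for all relations.

\begin{lemma}\label{lem:all}
We have $R_k=\delta(\Alt_k)$. In particular $t_F=0$ for all $F\in R_k$.
\end{lemma}

\begin{proof}
Let $F\in R_k$, and write $F=H(x,x+y)-H(x,y)$ with $H$ symmetric. Replacing $H$ by $\frac12(H(x,y)-H(-x,-y))$, we may assume that $H\in V_k^\circ$. Then $K=-H(x,-y)$ is antisymmetric, and $F=K(x,-y)-K(x,u)$. Put
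\[
\phi=\delta K-F=K(x,y)+K(x,u).
\]
The first expression shows that $\phi$ is even in $y$, and the second shows that $\phi(x,u)=\phi(x,y)$. Thus $\phi(x,x+y)=\phi(x,y)$, and by \eqref{eq:invariant} every component of $\phi$ is a multiple of $X^{k-2}$.

The antisymmetry of $K$ gives $\phi(x,y)+\phi(y,u)+\phi(u,x)=0$. For $k\geq4$ the polynomials $X^{k-2}$, $Y^{k-2}$, $U^{k-2}$ are linearly independent, so $\phi=0$. This means that $K\in\Alt_k$ and $F=\delta K$. It follows that $F(x,y)-F(y,x)=2K$ is alternating, and so $t_F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
\emph{Surjectivity.} Let $K\in\Alt_k$. Consider the operator $T'\colon\phi\mapsto\phi(x,x+y)$ on $V_{k+1}$. The image of $1-T'$ contains the image of $1-T'^N$. The latter operator acts on each component by $\phi(X,Y)\mapsto\phi(X,Y)-\phi(X,Y+NX)$, so its image is $XV_k$. Hence there is a family $G\in X^{-1}V_{k+1}$ with
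\[
G(x,y)-G(x,x+y)=K(x,y).
\]
Since $K(-x,-y)=K(x,u)=-K(x,y)$, the families $-G(-x,-y)$ and $G(x,-y)$ solve the same equation. By averaging, we may assume that $G$ is odd in $x$ and even in $y$. Then $K=G(x,y)-G(x,u)$, and $G$ satisfies \eqref{eq:four} because $K$ is antisymmetric.

We split $G$ by the formulas that Li and Liu \cite{LL} use at level one. With $G_2=\partial G/\partial Y$, put
\begin{equation}\label{eq:split}
f=\frac{G_2(x,y)+G_2(y,x)}{k-1},\qquad g=\frac{XG(x,y)-YG(y,x)}{k-1}.
\end{equation}
Then $g\in V_{k+1}$, and the components of $f$ have degree $k-3$ and lie in $(XY)^{-1}\Q[X,Y]$. The family $f$ satisfies \eqref{eq:sym} with the upper signs, and $g$ satisfies it with the lower signs. Since $K$ is invariant under cyclic permutations of $x,y,u$,
\begin{align*}
(k-1)\big(g(x,y)+g(y,u)+g(u,x)\big)&=XK(x,y)+YK(y,u)+UK(u,x)\\
&=(X+Y+U)K(x,y)=0.
\end{align*}
So $g\in W^-_{k+1}$. Euler's identity for homogeneous functions gives $G=Yf+g'$. Both $G$ and $g'$ satisfy \eqref{eq:four}, so $Yf$ does too. By \eqref{eq:typeI}, $f\in\widehat W^+_{k-1}$. The computation in Section \ref{sec:proof12} now gives $\delta K=L_1(f)+L_2(g)$, and surjectivity follows from Lemma \ref{lem:all}.

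\emph{The kernel.} Let $g=\phi(x,y)-\phi(y,x)$ be in $C^-_{k+1}$. By \eqref{eq:invariant}, $g'=\partial\phi/\partial X$, and this family is invariant under $y\mapsto x+y$. So the associated $K$ vanishes, and $L_2(g)=0$.

Conversely, suppose that $L_1(f)+L_2(g)=0$, and put $G=Yf+g'$. By the injectivity in Lemma \ref{lem:alt}, $G(x,x+y)=G(x,y)$. Thus $\phi=XG\in V_{k+1}$ is even in $x$ and in $y$, and satisfies $\phi(x,x+y)=\phi(x,y)$. The symmetry of $f$ and Euler's identity give
\[
\phi(x,y)-\phi(y,x)=Xg'(x,y)-Yg'(y,x)=(k-1)g.
\]
Hence $g\in C^-_{k+1}$. By \eqref{eq:invariant} the components of $\phi$ are multiples of $X^{k-1}$, so differentiating gives $g'=G$. Therefore $f=0$.

The last statement of the theorem follows from \eqref{eq:ES}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:4}}\label{sec:proof4}

Until the end of the proof of part (1), let $N=p^\nu$ with $p\geq7$. Let $E$ be a finite extension of $\Q_p$ containing the values of all characters of $(\Z/N\Z)^\times$. Let $\cO$ be its ring of integers and $\fp$ its maximal ideal. A label $(a,b)$ is called \emph{good} if $p\nmid ab$. A component indexed by a pair outside $\Lambda_N$ is understood to be zero.

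The plan is to write $\delta t_F$ as a sum of distribution relations and then to reduce modulo $\fp$. Reduction of distribution relations modulo $2$ or $3$ was used to prove independence results in \cite{De} and \cite{Gl}. In our situation $t_F$ may have large denominators even when $\delta t_F$ is integral. Lemmas \ref{lem:farey} and \ref{lem:spread} deal with this difficulty.

\begin{lemma}\label{lem:dist}
Let $F\in R_k^{\mot}\otimes E$ have character $\omega$, in the sense that $\langle m\rangle F=\omega(m)F$ for all $m$. Put $D=\delta t_F$. Then there are $A,B\in V_k\otimes E$ of character $\omega$ such that
\begin{equation}\label{eq:dist}
D^{a,b}(X,Y)=A^{a,b}(X,Y)-A^{pa,b}(pX,Y)+B^{a,b}(X,Y)-B^{a,pb}(X,pY)
\end{equation}
for all labels, where $A^{a,b}=0$ unless $p\mid a$, $B^{a,b}=0$ unless $p\mid b$, and
\begin{equation}\label{eq:norm}
A^{0,b}(0,Y)=0,\qquad B^{a,0}(X,0)=0.
\end{equation}
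\end{lemma}

\begin{proof}
We have $D^{0,b}(0,Y)=0$ because $D$ is odd in $x$, and $D^{a,0}(X,0)=0$ by \eqref{eq:delta}.

First we solve \eqref{eq:dist} at the labels with $p\mid a$. There $b$ is a unit and the terms in $B$ vanish. On the coefficient of $X^{r-1}Y^{s-1}$, with $b$ fixed, we must invert the operator $\alpha(a)\mapsto\alpha(a)-p^{r-1}\alpha(pa)$ on functions on $p\Z/N\Z$. It is triangular, with diagonal entries $1$ for $a\neq0$ and $1-p^{r-1}$ for $a=0$. So it is invertible for $r\geq2$. For $r=1$ it is invertible on the functions that vanish at $0$. Hence there is a unique $A$ with the stated support and normalization for which \eqref{eq:dist} holds when $p\mid a$. The labels with $p\mid b$ determine $B$ in the same way. By uniqueness, $A$ and $B$ inherit the character and the parities of $D$.

Let $D_0$ be the left side of \eqref{eq:dist} minus the right side. It lies in $V_k^{\eo}\otimes E$, has character $\omega$, and is supported on good labels. We must show that $D_0=0$. By \eqref{eq:norm} and the distribution relations in (M2), $P^{\mot}$ kills the right side of \eqref{eq:dist}. So, by (M1) and Proposition \ref{prop:parity}, $P^{\mot}(D_0)$ is a linear combination of the $\zeta^{\mot}(k;c)$.

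For a character $\chi$ put $\zeta^{\mot}(r;\chi)=\sum_a\chi(a)\zeta^{\mot}(r;a)$, where $a$ runs over the units. On good labels the coefficients of $D_0$ can be written as
\[
c^{a,b}_{r,s}=\sum_\psi d_{s,\psi}\,\chi(a)\psi(b),\qquad\chi=\omega\psi^{-1},
\]
where only the $\psi$ with $\psi(-1)=(-1)^{s-1}$ and $\chi(-1)=(-1)^r$ occur. Thus
\[
P^{\mot}(D_0)=\sum_{s,\psi}d_{s,\psi}\,\zeta^{\mot}(r;\chi)\,\zeta^{\mot}(s;\psi).
\]
By (M2), $\zeta^{\mot}(r;\chi)=-N^{1-r}B_{r,\chi}\tau^r/(2\cdot r!)$. Here $B_{r,\chi}$ is the generalized Bernoulli number, to be read as $(1-p^{r-1})B_r$ if $\chi$ is trivial. It is nonzero because $\chi(-1)=(-1)^r$.

The elements
\[
\tau^k\quad\text{and}\quad\tau^{k-s}\zeta^{\mot}(s;\psi)\qquad\big(1\leq s\leq k,\ \psi(-1)=(-1)^{s-1}\big)
\]
are linearly independent over $E$. Indeed, in a relation take the largest $s$ that occurs, divide by $\tau^{k-s}$, and apply (M3). By (M2), the $\zeta^{\mot}(k;c)$ lie in the span of $\tau^k$ and the elements with $s=k$. Hence all the $d_{s,\psi}$ vanish.
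\end{proof}

A \emph{Farey triangle} is a set $\{\pm v,\pm w,\pm(v+w)\}$, where $(v,w)$ is a basis of $\Z^2$. It has three vertices, each a pair of opposite vectors, and three edges. Every edge lies in exactly two triangles. Given a line $\ell\subset\F_p^2$, we call an edge \emph{good} if neither of its vertices reduces into $\ell$. The next lemma is where we need $p\geq7$.

\begin{lemma}\label{lem:farey}
Let $\mu$ be a function from the Farey triangles to any set. Suppose that $\mu$ is invariant under $\Gamma(p^n)$ for some $n\geq1$, and takes the same value on any two triangles that share a good edge. Then $\mu$ is constant.
\end{lemma}

\begin{proof}
Write $\infty$ for the vertex $\pm\binom10$, and $h$ for the vertex $\pm\binom h1$. After acting by $\SL_2(\Z)$, we may assume that $\ell$ is spanned by $\binom01$. Its stabilizer is the group $\Gamma^0(p)$ of matrices whose upper right entry is divisible by $p$.

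Sharing a good edge generates an equivalence relation on triangles. The group $\Gamma^0(p)$ permutes its classes, and $\mu$ is constant on each class. The edges $\{\infty,h\}$ with $1\leq h\leq p-1$ are good. So the triangles $\Delta_j=\{\infty,j,j+1\}$ with $0\leq j\leq p-1$ lie in a single class $\Omega$.

For $1\leq h\leq p-1$, choose $1\leq h'\leq p-1$ with $hh'\equiv-1\pmod p$, and put
\[
\sigma_h=\begin{pmatrix}h'&-hh'-1\\1&-h\end{pmatrix}\in\Gamma^0(p).
\]
(Up to conventions, these are Rademacher's generators \cite{Rad} with the translation omitted.) The matrix $\sigma_h$ maps the edge $\{\infty,h\}$ to the edge $\{\infty,h'\}$. Hence the group $\Gamma'$ generated by the $\sigma_h$ preserves $\Omega$.

We claim that $\Gamma'$ is dense in the closure $I$ of $\Gamma^0(p)$ in $\SL_2(\Z_p)$. The upper left entry defines a homomorphism $I\to\F_p^\times$, which is surjective on $\Gamma'$. Its kernel $I_1$ is a pro-$p$ group. It is topologically generated by $\big(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\big)$ and $\big(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\big)$. To see this, note that each element of $I_1$ is the product of a lower unipotent, a diagonal and an upper unipotent element of $I_1$, and that for the product of these two matrices the diagonal factor is $\mathrm{diag}(1+p,(1+p)^{-1})$. It follows that the surjective homomorphism
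\[
\theta\colon I_1\to\F_p^2,\qquad\begin{pmatrix}*&\beta\\ \gamma&*\end{pmatrix}\mapsto(\beta/p,\gamma)\bmod p,
\]
is the Frattini quotient of $I_1$. So it is enough to show that $\theta(\Gamma'\cap I_1)=\F_p^2$.

We have $\theta(-\sigma_1)=(1,-1)$, and so $\theta(\sigma_1^2)=(2,-2)$. Conjugation by an element of $I$ with upper left entry $\alpha$ acts on $\F_p^2$ by $\mathrm{diag}(\alpha^2,\alpha^{-2})$. Conjugating $\sigma_1^2$ by the $\sigma_h$ with $h'=2$, we obtain the vector $(8,-\frac12)$. These two vectors have determinant $15$, which is nonzero in $\F_p$. This proves the claim, and shows that $\Gamma^0(p)=\Gamma(p^n)\Gamma'$.

Every triangle has a vertex that does not reduce into $\ell$, and $\Gamma^0(p)$ can move such a vertex to $\infty$. A translation by a multiple of $p$ then moves the triangle to some $\Delta_j$. Hence every triangle lies in $\Gamma(p^n)\Gamma'\Omega=\Gamma(p^n)\Omega$, and $\mu$ is constant.
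\end{proof}

We use a bar to denote the class of a polynomial in the additive group $E[X,Y]/\fp[X,Y]$.

\begin{lemma}\label{lem:spread}
Let $t\in\cT_k\otimes E$ and $D=\delta t$.
\begin{enumerate}
\item If $\overline D^{a,b}=0$ for all good labels, then $\overline D^{a,b}=0$ for all labels.
\item Let $1\leq j\leq\nu$. If $\overline D^{a,b}$ depends only on $(a,b)\bmod p^j$ for good labels, then the same holds for all labels.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a label $\xi=(a,b)$. For $v=(v_1,v_2)\in\Z^2$, put $v_\xi=(v_1X+v_2Y,\ v_1a+v_2b)$. Let $\ell\subset\F_p^2$ be the line $v_1a+v_2b=0$. For a basis $(v,w)$ of $\Z^2$, define a homomorphism $\lambda\colon\Z^2\to E[X,Y]$ by
\[
\lambda(w)=t(v_\xi,w_\xi),\qquad\lambda(v)=t(w_\xi,v_\xi).
\]
By \eqref{eq:corner}, $\lambda$ is unchanged if $(v,w)$ is replaced by any two of $v$, $w$, $-v-w$. Since $t\in V_k^\circ\otimes E$, it is also unchanged if $(v,w)$ is replaced by $(-v,-w)$. So it depends only on $\xi$ and on the triangle $\Delta=\{\pm v,\pm w,\pm(v+w)\}$, and we call it $\lambda^\xi_\Delta$.

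The other triangle $\Delta'$ on the edge $\{\pm v,\pm w\}$ comes from either of the bases $(-v,w)$ and $(v,-w)$. By \eqref{eq:delta},
\begin{equation}\label{eq:jump}
(\lambda^\xi_\Delta-\lambda^\xi_{\Delta'})(w)=D(v_\xi,w_\xi),\qquad(\lambda^\xi_\Delta-\lambda^\xi_{\Delta'})(v)=D(w_\xi,v_\xi).
\end{equation}
Each right side is a component of $D$ after a unimodular change of variables. The label of that component is good exactly when the edge is good.

Choose $n\geq\nu$ so that $p^nt$ has coefficients in $\fp$. An element of $\Gamma(p^n)$ changes neither $\det(v,w)$ nor the labels of $v_\xi$ and $w_\xi$. With these fixed, the coefficients of $\lambda(1,0)$ and $\lambda(0,1)$ are linear combinations of coefficients of $t$, with multipliers that are integer polynomials in the entries of $v$ and $w$. Therefore $\Delta\mapsto\overline\lambda^\xi_\Delta$ is invariant under $\Gamma(p^n)$.

In case (1), \eqref{eq:jump} shows that this function satisfies the hypotheses of Lemma \ref{lem:farey}. So it is constant, and \eqref{eq:jump} for the standard basis gives $\overline D^\xi=0$.

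In case (2), let $\xi'$ be a label congruent to $\xi$ modulo $p^j$. It defines the same line $\ell$. We apply Lemma \ref{lem:farey} in the same way to $\Delta\mapsto\overline\lambda^\xi_\Delta-\overline\lambda^{\xi'}_\Delta$, and obtain $\overline D^\xi=\overline D^{\xi'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4} (1)]
The space $R_k^{\mot}\otimes E$ is stable under the operators $\langle m\rangle$, so it is spanned by elements $F$ that have a character $\omega$. By Proposition \ref{prop:parity}, it suffices to show that $D=\delta t_F$ vanishes for each such $F$.

Suppose that $D\neq0$, and take $A$ and $B$ as in Lemma \ref{lem:dist}. After rescaling $F$, we may assume that $A$ and $B$ have coefficients in $\cO$, not all in $\fp$. Reducing \eqref{eq:dist} gives
\begin{equation}\label{eq:red}
\overline D^{a,b}=\overline A^{a,b}-\overline A^{pa,b}(0,Y)+\overline B^{a,b}-\overline B^{a,pb}(X,0).
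\end{equation}
If $m\equiv1\pmod p$, then $\omega(m)$ is a root of unity of $p$-power order, so it is $1$ modulo $\fp$. Hence $\overline A$ and $\overline B$ are fixed by $\langle m\rangle$ for all such $m$.

We prove by descending induction on $j=\nu,\ldots,1$ that $\overline A^{a,b}$ and $\overline B^{a,b}$ depend only on $(a,b)\bmod p^j$. For $j=\nu$ there is nothing to prove. Assume the statement for $j+1$, where $j\geq1$. Let $(a,b)$ and $(a',b')$ be congruent modulo $p^j$, with $b$ a unit, and put $m=b/b'$. Then $m\equiv1\pmod{p^j}$, and
\[
\overline A^{pa',b'}=\overline A^{pma',b}=\overline A^{pa,b},
\]
because $pma'\equiv pa\pmod{p^{j+1}}$. If $b$ is not a unit, then $A^{pa,b}=A^{pa',b'}=0$. So the second term on the right of \eqref{eq:red} depends only on $(a,b)\bmod p^j$. By symmetry, so does the fourth.

On good labels the first and third terms vanish. Lemma \ref{lem:spread}~(2) therefore shows that $\overline D^{a,b}$ depends only on $(a,b)\bmod p^j$ for all labels. By \eqref{eq:red}, the same is true of $\overline A^{a,b}+\overline B^{a,b}$. No label satisfies both $p\mid a$ and $p\mid b$, so it is true of $\overline A^{a,b}$ and $\overline B^{a,b}$ separately. This completes the induction.

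The case $j=1$ and \eqref{eq:norm} give
\[
\overline A^{pa,b}(0,Y)=\overline A^{0,b}(0,Y)=0,\qquad\overline B^{a,pb}(X,0)=\overline B^{a,0}(X,0)=0.
\]
Thus $\overline D=\overline A+\overline B$, which vanishes on good labels. By Lemma \ref{lem:spread}~(1) it vanishes on all labels. Hence $\overline A=\overline B=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4} (2)]
Now let $N$ be divisible by $p\in\{2,3,5\}$. Up to order and scaling, a nonzero triple in $\F_p$ with sum zero is $(1,-1,0)$ or $(1,1,-2)$. So we can define a family $Q\in V_4$, invariant under all permutations of $x,y,u$, by
\[
Q^{a,b}=\begin{cases}U^2-pXY&\text{if }a+b\equiv0\pmod p,\\U^2+(p-4)XY&\text{if }a\equiv b\pmod p.\end{cases}
\]
This is consistent: for $p=2$ the two lines agree, and for $p=3$ the second line is symmetric in $X,Y,U$.

We claim that $Q(x,-y)=\pm Q(x,y)$ at the labels with $p\nmid ab$. Changing the sign of $y$ if necessary, we may assume that $b\equiv a\pmod p$, or that $p=5$ and $b\equiv-2a\pmod 5$. In the first case both $Q(x,y)$ and $Q(x,-y)$ equal $X^2+(p-2)XY+Y^2$. In the second case $Q(x,y)=Y^2-XY-X^2=-Q(x,-y)$.

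The family $t_1=YQ^2$ lies in $\cT_7$. By the claim and a direct computation at the other labels,
\[
(\delta t_1)^{a,b}=\begin{cases}0&\text{if }p\nmid ab,\\4p(X^3Y^2+pXY^4)&\text{if }p\mid a,\\4p(pX^3Y^2+XY^4)&\text{if }p\mid b.\end{cases}
\]
Write $\zeta^{\mot}(r)=\zeta^{\mot}(r;0)$. For $r\geq2$ and $e\mid N$, (M2) gives $\sum_{e\mid a}\zeta^{\mot}(r;a)=(N/e)^{1-r}\zeta^{\mot}(r)$. By M\"obius inversion, $P^{\mot}(\delta t_1)$ is therefore a rational linear combination of $\zeta^{\mot}(4)\zeta^{\mot}(3)$ and $\zeta^{\mot}(2)\zeta^{\mot}(5)$. In the same way, for $(r,s)=(4,3)$ and $(2,5)$,
\[
\sum_{(a,b)\in\Lambda_N}\zeta^{\mot}(r;a)\zeta^{\mot}(s;b)=\bigg(N^{-5}\prod_{q\mid N}(1-q^5)\bigg)\zeta^{\mot}(r)\zeta^{\mot}(s),
\]
where $q$ runs over primes. The factor in parentheses is nonzero.

Regard $Y(X^2+XY+Y^2)^2$ and $X^5-2Y^5+U^5$ as families that do not depend on the label. Both lie in $\cT_7$. Their images under $\delta$ are $4X^3Y^2+4XY^4$ and $-20X^3Y^2-10XY^4$, which are linearly independent. So some rational linear combination $t_0$ of the two satisfies $P^{\mot}(\delta t_0)=-P^{\mot}(\delta t_1)$.

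Put $t=t_0+t_1$. Then $t\neq0$, because $\delta t_1$ depends on the label and $\delta t_0$ does not. Let $F\in V_7^{\eo}$ be the family with $t_F=t$ given by Proposition \ref{prop:parity}. It is fixed by every $\langle m\rangle$, and $P^{\mot}(\delta t_F)=0$. So $F\in R_7^{\mot}$ by the same proposition. By Lemma \ref{lem:all}, $F\notin R_7$.
\end{proof}

\begin{remark}
Part (1) does not extend to all $N$ prime to $30$. For $N\geq5$ we have $\dim V_k^{\eo}=(k-1)|\Lambda_N|/4$, while Theorem \ref{thm:3} and the usual dimension formulas give $\dim R_k=(k-1)|\Lambda_N|/12$. On the other hand, for $r,s\geq2$ the distribution relations reduce each product $\zeta^{\mot}(r;a)\zeta^{\mot}(s;b)$ to products in which $a$ and $b$ are units, compatibly with the $\langle m\rangle$. By Proposition \ref{prop:parity}, $R_k^{\mot}$ then has codimension at most $(k-1)\varphi(N)^2/4+O_N(1)$ in $V_k^{\eo}$. Hence $R_k^{\mot}\neq R_k$ for all large $k$ as soon as
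\[
\prod_{q\mid N}\frac{q+1}{q-1}>\frac32,
\]
for example when $N=77$. We do not know whether $R_k^{\mot}=R_k$ for the remaining levels with more than one prime factor.
\end{remark}

\end{document}
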